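\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Conductivity imaging from one interior measurement is well posed for polyphase voltages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of an isotropic conductivity from one scalar interior function, the magnitude $|J|$ of the current generated by a boundary voltage with $m$ components. For $m=1$ the problem is unstable in the class of bounded conductivities, and insulating inclusions can destroy uniqueness. We show that both defects can be removed by taking $m\geq2$. In the plane, one explicit voltage gives H\"older stability uniformly over all measurable conductivities with given bounds. In any dimension, a piecewise H\"older conductivity is determined with global Lipschitz stability in $L^2$, against all such measurable competitors, exactly when the current matrix has rank at least two everywhere. In that case the weighted least gradient functional grows quadratically in the $W^{1,1}$ norm near its minimizer, and a truncated substitution algorithm converges geometrically from every initial guess. For piecewise Lipschitz conductivities in $\R^3$, three random components almost surely give the rank condition, and two give uniqueness in the presence of perfectly conducting and insulating inclusions of any topology.
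\end{abstract}

\section{Introduction}
The subject of this paper is the recovery of an isotropic conductivity $\sigma$ in a bounded Lipschitz domain $\Omega\subset\R^n$, $n\geq2$. The data are a boundary voltage $f$ and the magnitude $a=|J|$ of the current density which it generates inside. We let $f$ take values in $\R^m$. The potential $u$ then has $m$ components, $J=\sigma\nabla u$ is an $m\times n$ matrix with rows $J_1,\dots,J_m$, and the interior datum is the single function
\[
a=\left(|J_1|^2+\dots+|J_m|^2\right)^{1/2}.
\]
For $m=2$ this is, up to a factor $\sqrt2$, the root mean square current produced by the slowly alternating voltage $f_1\cos\omega t+f_2\sin\omega t$. We call $f$ \emph{polyphase} when $m\geq2$. Since $a$ can be computed from the separate magnitudes $|J_i|$, or from the fields $J_i$, our results also apply to those larger sets of data.

Interior currents can be measured by magnetic resonance \cite{Joy}. The reason for measuring them is the expectation that they give sharp and stable images of discontinuous conductivities. The existing theory supports this expectation only in part.

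For $m=1$, Nachman, Tamasan and Timonov \cite{NTT09} showed that $u$ minimizes $\int_\Omega a|\nabla v|$ among functions with trace $f$, and deduced uniqueness for H\"older conductivities. Moradifam, Nachman and Tamasan \cite{MNT12} introduced perfectly conducting and insulating inclusions into this problem, and their paper is our starting point. Uniqueness of minimizers in $BV$ was obtained in \cite{MNT18,JMN}. H\"older stability was proved in \cite{MS,MT,LM} under a priori smoothness and nondegeneracy assumptions; see \cite{MO} for a recent extension. Convergence of the iteration $\sigma_{k+1}=a/|\nabla u_k|$ was studied in \cite{NTT09} under assumptions on the iterates, and a different convergent algorithm was given in \cite{MNTim}.

Two magnitudes are used by the $J$-substitution algorithm \cite{KWYS}, analyzed in \cite{KKSY,KKSW}. Two transversal vector fields $J_1,J_2$ give a formula for $\nabla\ln\sigma$ \cite{Lee,HMNJ}; see also \cite{BGM}. With several internal functionals the linearized problem is elliptic \cite{KS,Bal}. Knowledge of all the products $J_i\cdot J_j$, for currents spanning $\R^n$, gives Lipschitz stability in $W^{1,\infty}$ \cite{MB}. The nonlinear stability estimates in these works require regularity of both of the conductivities being compared.

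Here we prove global estimates in which the competing conductivity has no regularity at all. In the plane the true conductivity needs none either (Theorem \ref{plane}). In all dimensions we characterize Lipschitz stability at a piecewise H\"older conductivity (Theorem \ref{lip}), and we treat inclusions of any topology (Theorem \ref{incl}). The hypotheses hold almost surely for random voltages (Theorem \ref{random}). The same estimates give global convergence, with rates and in the presence of noise, of a substitution algorithm (Theorem \ref{algo}).

The proofs combine two observations. First, a near minimizer $v$ of the least gradient functional has $\nabla v$ close to a scalar multiple of $\nabla u$. Second, a scalar multiple of a gradient of rank two is a gradient only if the scalar is constant. This is the mechanism of \cite{Lee,HMNJ}, and we use it as an inequality of Korn type. A related $L^2$ inequality was used for a linear problem of elastography in \cite{ABMS}. Such inequalities generally fail in $L^1$ \cite{Orn}. We recover an $L^1$ estimate from a weak type bound and a sign condition, a device that also appears in \cite{DPR}. The planar result builds on the work of Alessandrini and Nesi on $\sigma$-harmonic maps \cite{AN01}.

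\section{Main results}
Let $U$ and $V$ be open Lipschitz sets, possibly empty, with disjoint closures contained in $\Omega$. They are the \emph{perfectly conducting} and the \emph{insulating} inclusions. We assume that $D=\Omega\setminus\overline{U\cup V}$ is connected. Fix $0<\lambda<\Lambda$ and put
\[
\cS=\{\sigma:D\to[\lambda,\Lambda]\ \hbox{measurable}\}.
\]
We write $\|\cdot\|_p$ for the norm of $L^p(D)$, and $P:Q$ and $|P|$ for the Euclidean product and norm of matrices. The divergence acts on rows.

For $\sigma\in\cS$ and $f\in H^{1/2}(\partial\Omega;\R^m)$, the potential $u$ is the minimizer of $\int_D\sigma|\nabla v|^2$ among $v\in H^1(\Omega\setminus\overline V;\R^m)$ with $v|_{\partial\Omega}=f$ and $\nabla v=0$ in $U$. Each component of $u$ solves the forward problem of \cite{MNT12}. We extend $u$ to an element of $H^1(\Omega;\R^m)$. The current is $J=\sigma\nabla u$ in $D$ and $J=0$ in $V$. In $U$ it is any $L^2$ field for which $\nabla\cdot J=0$ in $\Omega$. The objects belonging to a second conductivity $\tilde\sigma\in\cS$, with the same $f$, are denoted by $\tilde u$, $\tilde J$ and $\tilde a=|\tilde J|$.

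We shall also compare $(u,J)$ with configurations on which no bounds are imposed.

\begin{definition}\label{state}
A \emph{state} with voltage $f$ is a pair $(u,J)\in H^1(\Omega;\R^m)\times L^2(\Omega;\R^{m\times n})$ such that
\[
u|_{\partial\Omega}=f,\qquad \nabla\cdot J=0\ \hbox{in }\Omega,\qquad J:\nabla u=|J||\nabla u|\ \hbox{a.e.}
\]
Its \emph{resistivity} is $\rho=|\nabla u|/|J|$, defined where $J\neq0$.
\end{definition}

The pair constructed above is a state, with $\rho=1/\sigma$ in $D$. For a weight $b\geq0$ let $F_b(v)=\int_\Omega b|\nabla v|$. If $(u,J)$ is a state, $a=|J|$, and $v\in H^1(\Omega;\R^m)$ has trace $f$, then $\int_\Omega J:\nabla(v-u)=0$. Hence
\begin{equation}\label{excess}
\cE(v):=F_a(v)-F_a(u)=\int_\Omega\left(a|\nabla v|-J:\nabla v\right)\geq0 .
\end{equation}
If $J$ is bounded, this holds for $v\in W^{1,1}$ as well.

We first explain why $m\geq2$ is needed. Say that $\sigma$ is \emph{interior to $\cS$} if $\lambda<\mathop{\rm ess\,inf}\sigma$ and $\mathop{\rm ess\,sup}\sigma<\Lambda$.

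\begin{proposition}\label{real}
Let $m=1$ and $U=\emptyset$, let $f$ be nonconstant, and let $\sigma$ be interior to $\cS$. There are $\sigma_k\in\cS$ whose current magnitudes converge to $a$ in $L^2(D)$, while $\liminf\|\sigma_k-\sigma\|_{L^2(\{a>0\})}>0$.
\end{proposition}

\begin{example}\label{ex}{\rm
Let $\Omega\subset\R^2$ be the disc of radius $4$ about the origin, and let $V$ consist of the two unit discs centered at $(0,\pm2)$. Take $U=\emptyset$, $\sigma=1$ and $f=x_1$. Then $u$ is odd in $x_1$. By the maximum principle and Hopf's lemma, its zeros in $\overline D$ are the three segments of the $x_2$-axis. Let $N$ be a neighborhood in $\overline D$ of the middle segment whose closure avoids $\partial\Omega$ and the other two segments. Then $|u|\geq\epsilon>0$ on the relative boundary of $N$. Take a smooth $g$ with $g'>0$ and $g(t)=t$ for $|t|\geq\epsilon/2$. In $N$, replace $u$ by $g(u)$ and $\sigma$ by $1/g'(u)$. Neither $f$ nor $J$ changes. Rotating the domain about the $x_1$-axis gives an example in $\R^3$ in which $V$ is one solid torus.

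Thus the uniqueness theorem of \cite{MNT12} needs a topological restriction on $V$, such as the one imposed later in \cite{MNT18}.}
\end{example}

Our first result holds uniformly on the noncompact set $\cS$.

\begin{theorem}\label{plane}
(Measurable conductivities in the plane). Let $\Omega\subset\R^2$ be simply connected and $U=V=\emptyset$. Let $f$ be an orientation preserving Lipschitz homeomorphism of $\partial\Omega$ onto the boundary of a bounded convex domain. There are $C,\theta>0$, depending only on $\Omega,f,\lambda,\Lambda$, such that
\[
\|\sigma-\tilde\sigma\|_2\leq C\|a-\tilde a\|_2^{\theta}\qquad\hbox{for all }\sigma,\tilde\sigma\in\cS.
\]
\end{theorem}

For convex $\Omega$ one can take $f(x)=x$. To state the results in general dimension we need a regularity condition on the true conductivity.

\begin{definition}\label{pw}
We call $\sigma\in\cS$ \emph{piecewise H\"older} if $\partial\Omega$, $\partial U$, $\partial V$ are $C^2$ and there is a compact $C^2$ hypersurface $\Sigma\subset D$ without boundary, possibly empty or disconnected, such that $\sigma$ extends to a $C^\alpha$ function on the closure of each component of $D\setminus\Sigma$. Here $0<\alpha<1$. If these extensions are Lipschitz, we call $\sigma$ \emph{piecewise Lipschitz}.
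\end{definition}

For such $\sigma$ and $f\in C^{1,\alpha}(\partial\Omega;\R^m)$, the Schauder estimates for transmission problems (see \cite{XB}) show that $u$ is $C^{1,\alpha}$ on each of these closures. Across $\Sigma$ the tangential derivatives of $u$ are continuous and the normal derivative is multiplied by a positive number. So the two one-sided gradients have the same rank, and we can define the closed set
\[
Z=\{x\in\overline D:\ \mathop{\rm rank}\nabla u(x)\leq1\}.
\]
Note that $\partial U\subset Z$.

\begin{theorem}\label{lip}
(Lipschitz stability). Let $n\geq2$ and $U=\emptyset$, let $\sigma$ be piecewise H\"older, and let $f\in C^{1,\alpha}(\partial\Omega;\R^m)$. If $Z=\emptyset$, there is $C=C(\Omega,V,\sigma,f,\lambda,\Lambda)$ with the following properties.
\begin{enumerate}
\item Every $v\in W^{1,1}(\Omega;\R^m)$ with trace $f$ satisfies
\[
\|\nabla v-\nabla u\|_1\leq C\left(\cE(v)^{1/2}+\cE(v)\right).
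\]
\item Let $|b-a|\leq\delta a$ with $\delta\leq1/2$. If $v$ is as in 1.\ and $F_b(v)\leq F_b(u)+\delta^2$, then
\[
\|\nabla v-\nabla u\|_1+\left\|\frac{|\nabla v|}{b}-\frac1\sigma\right\|_1\leq C\delta .
\]
\item For every $\tilde\sigma\in\cS$,
\begin{equation}\label{L2}
\|\sigma-\tilde\sigma\|_2\leq C\|a-\tilde a\|_2 .
\end{equation}
\end{enumerate}
Conversely, if $\sigma$ is interior to $\cS$ and (\ref{L2}) holds for some $C$ and all $\tilde\sigma\in\cS$, then $Z=\emptyset$.
\end{theorem}

\begin{remark}
By (\ref{excess}), part 2 applies to the potential of any state with voltage $f$ and current magnitude $b$. No upper or lower bound on its resistivity is needed. Part 2 also applies to any $v$ within $\delta^2$ of the infimum of $F_b$, whether or not the noisy datum $b$ comes from a conductivity. The least gradient problem therefore needs no regularization.
\end{remark}

For H\"older conductivities we also obtain existence for all nearby data.

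\begin{corollary}\label{open}
Let $U=V=\emptyset$, let $\partial\Omega$ be $C^2$, and let $f\in C^{1,\alpha}(\partial\Omega;\R^m)$. The positive $\sigma\in C^\alpha(\overline\Omega)$ with $Z=\emptyset$ form an open set, and $\sigma\mapsto a$ is a diffeomorphism of this set onto an open subset of $C^\alpha(\overline\Omega)$.
\end{corollary}

If $\Omega$ is a disc and $f(x)=x$, then $Z=\emptyset$ for every positive $\sigma\in C^\alpha(\overline\Omega)$; see \cite{AN15}.

The next theorem allows both kinds of inclusions and a nonempty set $Z$. It places no restriction on the topology of $U$, $V$ or $\partial\Omega$.

\begin{theorem}\label{incl}
(Inclusions). Let $\sigma$ be piecewise H\"older and $f\in C^{1,\alpha}(\partial\Omega;\R^m)$, and assume $\cH^{n-1}(Z\cap(D\cup\partial\Omega))=0$. If $v_k\in H^1(\Omega;\R^m)$ have trace $f$ and $\cE(v_k)\to0$, then
\[
\int_\Omega a|\nabla v_k-\nabla u|\to0 .
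\]
Consequently every state with voltage $f$ and current magnitude $a$ has resistivity $\rho$ a.e.\ on $\{a>0\}$. Thus, up to null sets, the data determine $D=\{a>0,\ \rho>0\}$ and the conductivity in $D$. If $a>0$ a.e.\ in $U$, they also determine $V=\{a=0\}$ and $U=\{\rho=0\}$.
\end{theorem}

The conditions on $Z$ can be met without knowing $\sigma$. Let $g_1,g_2,\dots$ span a dense subspace of $C^2(\partial\Omega)$, with $\sum\|g_l\|_{C^2}<\infty$. Let $\gamma_l$ be independent standard Gaussian vectors in $\R^m$, and put
\begin{equation}\label{gauss}
f=\sum_l\gamma_l\,g_l .
\end{equation}

\begin{theorem}\label{random}
(Random voltages). Let $\sigma$ be piecewise Lipschitz, let $f$ be given by (\ref{gauss}), and put $d=(m-1)(n-1)$. Almost surely, $Z\cap(D\cup\partial\Omega)$ is empty if $d>n$, and has Hausdorff dimension at most $n-d$ otherwise. If $(m-1)(n-2)>n-1$, then almost surely $Z\cap\partial V=\emptyset$ as well.
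\end{theorem}

In $\R^3$, therefore, Theorem \ref{incl} applies almost surely with $m=2$. Theorem \ref{lip} applies almost surely with $m=3$ when there are no inclusions, and with $m=4$ when there are insulating ones.

We turn to reconstruction. Let $U=\emptyset$, let $b\in L^2(D)$ be nonnegative, and let $\sigma_0\in\cS$. Given $\sigma_k$, let $u_k$ be its potential and define
\begin{equation}\label{iter}
\sigma_{k+1}=\min\left\{\Lambda,\ \max\left\{\lambda,\ \frac{b}{|\nabla u_k|}\right\}\right\},
\end{equation}
with $\sigma_{k+1}=\Lambda$ where $\nabla u_k=0$. This is the iteration of \cite{NTT09} for a polyphase voltage, truncated at the a priori bounds.

\begin{theorem}\label{algo}
(Global convergence). Put $\delta=\|b-a\|_2$. The following hold for all $k\geq1$, with constants independent of $\sigma_0$ and $b$.
\begin{enumerate}
\item Under the hypotheses of Theorem \ref{lip}, with $Z=\emptyset$, there is $q<1$ such that $\|\sigma_k-\sigma\|_2\leq C(q^k+\delta)$.
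\item Under the hypotheses of Theorem \ref{plane}, $\|\sigma_k-\sigma\|_2\leq C(k^{-1}+\delta)^\theta$, uniformly in $\sigma\in\cS$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not treat merely measurable true conductivities when $n\geq3$, and Theorem \ref{incl} gives no rate. The truncation in (\ref{iter}) is used in the proof of Theorem \ref{algo}.
\end{remark}

\section{Stable determination of the conductivity}
In this section we prove Theorems \ref{lip} and \ref{incl}, Corollary \ref{open} and Proposition \ref{real}. We begin with a local inequality. Let $P$ be the $2\times n$ matrix with entries $P_{ij}=\delta_{ij}$. Put $\beta(t)=\min\{|t|,1\}$. This function is subadditive, and $\beta(t)\leq|t|^{2/3}$.

\begin{lemma}\label{local}
Let $W\in W^{1,1}(B_2;\R^2)$ and $h\in L^1(B_2)$ satisfy $\nabla W=hP+G'+G''$, with $G'\in L^2(B_2)$ and $G''\in L^1(B_2)$. There is a constant $c$ such that
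\[
\int_{B_1}\beta(h-c)\leq C_n\left(\|G'\|_{L^2}+\|G''\|_{L^1}^{2/3}\right).
\]
If $G''=0$, then also $\|h-c\|_{L^2(B_1)}\leq C_n\|G'\|_{L^2}$.
\end{lemma}
{\bf Proof:} Let $\eta\in C_c^\infty(B_{1/2})$ be radial with integral one, and put $c=(\eta*h)(0)$. By mollification we may assume that all the functions are smooth near $\overline{B_{3/2}}$. Let $G=G'+G''$. Given $j\in\{1,\dots,n\}$, choose $i\in\{1,2\}$ with $i\neq j$. Then $\partial_iW_i=h+G_{ii}$ and $\partial_jW_i=G_{ij}$, so that, with no summation,
\begin{equation}\label{curl}
\partial_jh=\partial_iG_{ij}-\partial_jG_{ii}.
\end{equation}
In particular $|\eta*h-c|\leq C\|G\|_{L^1}$ in $B_1$.

Let $\Gamma$ be the fundamental solution of the Laplacian. By the mean value property, $\Gamma_0=\Gamma-\Gamma*\eta$ is supported in $B_{1/2}$, and $\Delta\Gamma_0=\delta_0-\eta$. Hence, in $B_1$,
\[
h-\eta*h=\sum_j\partial_j\Gamma_0*\partial_jh=T(G\chi_{B_{3/2}}).
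\]
By (\ref{curl}), $T$ is a linear combination of second order Riesz transforms composed with $I-\eta*$. It is therefore bounded on $L^2$ and from $L^1$ to weak $L^1$. The part coming from $G'$ is estimated in $L^2$. For the part coming from $G''$, Kolmogorov's inequality gives
\[
\int_{B_1}|T(G''\chi_{B_{3/2}})|^{2/3}\leq C\|G''\|_{L^1}^{2/3}.
\]
Both assertions follow. \hfill$\Box$\\

To transfer this estimate to $D$ we use two components of $u$ as coordinates.

\begin{lemma}\label{korn}
Let $\sigma$ be piecewise H\"older and $f\in C^{1,\alpha}$. Let $O\subset\overline D\setminus Z$ be connected and relatively open in $\overline D$, and suppose that $O$ meets $\partial\Omega$. For each compact $K\subset O$ there are a compact $K'\subset O$ and a constant $C$ with the following property. If $w\in W^{1,1}(D;\R^m)$ vanishes on $\partial\Omega$, $h\in L^1(K')$, and
\[
\nabla w=h\nabla u+E'+E''\quad\hbox{a.e. in }K',
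\]
then
\begin{equation}\label{k1}
\int_K\beta(h)\leq C\left(\|E'\|_{L^2(K')}+\|E''\|_{L^1(K')}^{2/3}\right).
\end{equation}
If $E''=0$, then also
\begin{equation}\label{k2}
\|h\|_{L^2(K)}\leq C\|E'\|_{L^2(K')}.
\end{equation}
\end{lemma}
{\bf Proof:} Extend $u$ across $\partial\Omega$ as a $C^1$ map, and extend $w,h,E',E''$ by zero outside $\Omega$. The equation for $\nabla w$ persists.

Fix $x_0\in O$ and take it as the origin. After relabeling, $\nabla u_1$ and $\nabla u_2$ are independent at $x_0$. We define a Lipschitz map $\Psi$ near $0$ as follows. If $x_0\notin\Sigma\cup\partial V$, let $\Psi(z)=z$. Otherwise rotate so that the hypersurface through $x_0$ is $\{x_n=\gamma(x')\}$ with $\gamma(0)=0$ and $\nabla\gamma(0)=0$.
\begin{itemize}
\item If $x_0\in\Sigma$, let $\Psi(z)=(z',\gamma(z')+\sigma_\pm z_n)$ for $\pm z_n\geq0$, where $\sigma_\pm$ are the one-sided limits of $\sigma$ at $x_0$.
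\item If $x_0\in\partial V$ and $D$ lies above the graph, let $\Psi(z)=(z',\gamma(z')+|z_n|)$.
\end{itemize}
In each case $u\circ\Psi$ is Lipschitz and its gradient has a limit at $z=0$. On $\Sigma$ this is the continuity of the flux, and on $\partial V$ it is the condition $\partial_\nu u=0$. The limits of $\nabla(u_1\circ\Psi)$ and $\nabla(u_2\circ\Psi)$ are independent. We can therefore choose a linear map $\ell:\R^n\to\R^{n-2}$ so that
\[
Y=\left(u_1\circ\Psi-u_1(x_0),\ u_2\circ\Psi-u_2(x_0),\ \ell\right)
\]
is, near $0$, an arbitrarily small Lipschitz perturbation of an invertible linear map. Thus $Y$ is a bi-Lipschitz homeomorphism of a small neighborhood of $0$ onto a ball $B_{2r}$.

The map $\Theta=\Psi\circ Y^{-1}$ is Lipschitz and at most two-to-one, and the modulus of its Jacobian is bounded below. For small $r$, the closure of $\Theta(B_{2r})$ meets $\overline\Omega$ in a compact subset of $O$. The function $W=(w_1,w_2)\circ\Theta$ lies in $W^{1,1}(B_{2r})$. Since $\nabla((u_1,u_2)\circ\Theta)=P$, it satisfies
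\[
\nabla W=(h\circ\Theta)P+G'+G'',\qquad |G'|\leq C|E'\circ\Theta|,\quad |G''|\leq C|E''\circ\Theta|.
\]
Lemma \ref{local} now gives a neighborhood $N$ of $x_0$ in $\overline D$, independent of $w$ and $h$, and a constant $c_N$ such that (\ref{k1}) and (\ref{k2}) hold for $h-c_N$ on $N$.

If $x_0\in\partial\Omega$, then $h\circ\Theta=0$ on a fixed subset of $B_r$ of positive measure. So the constant itself obeys the same bounds, and we may take $c_N=0$. If two of the neighborhoods meet, they do so in a set of positive measure. Then $\beta(c_N-c_{N'})$ is bounded by the right side of (\ref{k1}), and $|c_N-c_{N'}|$ by that of (\ref{k2}) when $E''=0$. As $O$ is connected, we can cover $K$ by finitely many neighborhoods and join each of them by a finite chain to one centered on $\partial\Omega$. The lemma follows. \hfill$\Box$\\

The next identity controls the whole current by its magnitude.

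\begin{lemma}\label{mono}
Let $U=\emptyset$ and $\sigma,\tilde\sigma\in\cS$, and put $\rho=1/\sigma$, $\tilde\rho=1/\tilde\sigma$. Then
\[
\int_D(\rho+\tilde\rho)|\tilde J-J|^2=\int_D(\rho-\tilde\rho)(\tilde a^2-a^2).
\]
\end{lemma}
{\bf Proof:} We have $\int_D(\tilde J-J):\nabla(\tilde u-u)=0$ and
\[
2\nabla(\tilde u-u)=(\rho+\tilde\rho)(\tilde J-J)+(\tilde\rho-\rho)(\tilde J+J).
\]
Substituting the second identity into the first gives the claim. \hfill$\Box$\\

We shall use two decompositions of $\nabla(v-u)$. For the first, at points where $\nabla u\neq0$, put
\begin{equation}\label{dec1}
h=\frac{|\nabla v|}{|\nabla u|}-1,\qquad E=\nabla v-(1+h)\nabla u .
\end{equation}
Then $h\geq-1$, $\nabla(v-u)=h\nabla u+E$, and
\begin{equation}\label{Eex}
a|E|^2=2|\nabla v|\left(a|\nabla v|-J:\nabla v\right).
\end{equation}
For the second, given $s\in\cS$, we write
\begin{equation}\label{dec2}
\nabla(v-u)=\left(\frac\sigma s-1\right)\nabla u+\frac{s\nabla v-J}{s}.
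\end{equation}

{\bf Proof of Theorem \ref{lip}:} Suppose $Z=\emptyset$. Then $a$ and $|\nabla u|$ are bounded above and away from zero in $D$, and Lemma \ref{korn} applies with $O=K=\overline D$.

1. Use (\ref{dec1}), and put $X=\|h\|_1$ and $\cE=\cE(v)$. Let $E'$ and $E''$ be the restrictions of $E$ to $\{h\leq1\}$ and $\{h>1\}$. On the first set $|\nabla v|\leq C$, and on the second $|\nabla v|\leq Ch$. By (\ref{excess}), (\ref{Eex}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{Ebounds}
\|E'\|_2\leq C\cE^{1/2},\qquad \|E''\|_1\leq C(X\cE)^{1/2}.
\end{equation}
We have $\int_Da|\nabla u|h=\cE$. Moreover the negative part of $h$ satisfies $h_-\leq\beta(h)$, because $h\geq-1$. Hence, by (\ref{k1}) and (\ref{Ebounds}),
\[
X\leq C\int_Da|\nabla u||h|=C\left(\cE+2\int_Da|\nabla u|h_-\right)\leq C\left(\cE+\cE^{1/2}+(X\cE)^{1/3}\right).
\]
By Young's inequality the last term on the right is at most $X/2+C\cE^{1/2}$. So $X\leq C(\cE^{1/2}+\cE)$. Together with (\ref{Ebounds}) this proves 1.

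2. Since $a/2\leq b\leq3a/2$ and $F_b(v)\leq F_b(u)+1$, we have $\cE(v)\leq C$. Put $x=\|\nabla v-\nabla u\|_1$. By 1., $x^2\leq C\cE(v)$. On the other hand,
\[
\cE(v)\leq\delta^2+\int_D(a-b)(|\nabla v|-|\nabla u|)\leq\delta^2+C\delta x .
\]
Thus $x\leq C\delta$. The second estimate follows because $1/\sigma=|\nabla u|/a$.

3. By (\ref{dec2}) and (\ref{k2}), every $s\in\cS$ and every $v\in H^1(D;\R^m)$ with trace $f$ on $\partial\Omega$ satisfy
\begin{equation}\label{coer1}
\|s-\sigma\|_2+\|\nabla v-\nabla u\|_2\leq C\|s\nabla v-J\|_2 .
\end{equation}
Take $s=\tilde\sigma$ and $v=\tilde u$, and put $\delta=\|a-\tilde a\|_2$. We have $|\tilde a^2-a^2|\leq|\tilde a-a|(2a+|\tilde a-a|)$, and $a$ is bounded. So Lemma \ref{mono} gives
\[
\|\sigma-\tilde\sigma\|_2^2\leq C\|\tilde J-J\|_2^2\leq C\delta\left(\|\sigma-\tilde\sigma\|_2+\delta\right),
\]
and (\ref{L2}) follows.

For the converse, let $\tilde\sigma=\sigma/(1+h)\in\cS$. Among functions $v$ with trace $f$, the integral $\int_D|\tilde\sigma\nabla v-J|^2/\tilde\sigma$ differs from $\int_D\tilde\sigma|\nabla v|^2$ by a constant. It is therefore minimized by $\tilde u$, and for every such $v$
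\begin{equation}\label{upper}
\|\tilde a-a\|_2\leq\|\tilde J-J\|_2\leq C\|\nabla v-(1+h)\nabla u\|_2 .
\end{equation}
Suppose $Z\neq\emptyset$. Then there are $c\in\R^m$ and a unit vector $\xi\in\R^n$ such that, for any $\tau>0$, we have $|\nabla u-c\otimes\xi|\leq\tau$ on some ball $B\subset D\setminus\Sigma$. Take a nonzero $\chi\in C_c^\infty(B)$, so small that $\sigma/(1+h)\in\cS$ whenever $|h|\leq|\chi|$. Put
\[
h=\chi\cos(\xi\cdot x/\epsilon),\qquad v=u+\epsilon\chi\sin(\xi\cdot x/\epsilon)\,c .
\]
By (\ref{upper}), $\|\tilde a-a\|_2\leq C\tau\|h\|_2+O(\epsilon)$, with $C=C(\lambda,\Lambda)$. Also $\|h\|_2\leq C\|\tilde\sigma-\sigma\|_2$, and $\|h\|_2^2\to\|\chi\|_2^2/2$ as $\epsilon\to0$. Since $\tau$ is arbitrary, (\ref{L2}) fails. \hfill$\Box$\\

{\bf Proof of Proposition \ref{real}:} The inequality (\ref{upper}) uses no regularity of $\sigma$. Take a small $\chi\in C_c^\infty(D)$ which does not vanish a.e.\ on $\{\nabla u\neq0\}$, and put
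\[
h=\chi\cos(ku),\qquad \sigma_k=\frac{\sigma}{1+h},\qquad v=u+k^{-1}\chi\sin(ku).
\]
The right side of (\ref{upper}) is $O(1/k)$. The image under $u$ of Lebesgue measure on $\{\nabla u\neq0\}$ is absolutely continuous. By the Riemann--Lebesgue lemma, the integral of $h^2$ over this set tends to half that of $\chi^2$, which is positive. \hfill$\Box$\\

{\bf Proof of Corollary \ref{open}:} By the Schauder estimates, $\sigma\mapsto u$ is smooth from the positive functions in $C^\alpha$ to $C^{1,\alpha}$. So the set in question is open, and $\sigma\mapsto a$ is smooth on it. The map is injective by (\ref{L2}).

Consider the equation $\nabla\cdot(b\nabla v/|\nabla v|)=0$, $v|_{\partial\Omega}=f$, for $(b,v)$ near $(a,u)$ in $C^\alpha\times C^{1,\alpha}$. Its linearization in $v$ is $Lw=\nabla\cdot(\sigma\Pi\nabla w)$, where $\Pi(x)$ is the orthogonal projection of $\R^{m\times n}$ onto $\nabla u(x)^\perp$. As $Z=\emptyset$, the kernel of $\Pi(x)$ contains no matrix of rank one. Hence $L$ satisfies the uniform Legendre--Hadamard condition. Writing $\nabla w=h\nabla u+\Pi\nabla w$ and using (\ref{k2}), we see that $L$ is coercive on $H^1_0$.

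By the Lax--Milgram lemma and the Schauder theory for systems \cite[Chapter 5]{GM}, $L$ is an isomorphism from $C^{1,\alpha}\cap H^1_0$ onto the space of divergences of $C^\alpha$ fields. The implicit function theorem gives a solution $v$ depending smoothly on $b$. Then $b\mapsto b/|\nabla v|$ is a smooth local inverse of $\sigma\mapsto a$. \hfill$\Box$\\

{\bf Proof of Theorem \ref{incl}:} Removing a relatively closed $\cH^{n-1}$-null set does not disconnect a domain. So $O=(D\cup\partial\Omega)\setminus Z$ is connected. It is relatively open in $\overline D$ and meets $\partial\Omega$.

Define $h_k,E_k$ from $v_k$ by (\ref{dec1}). On a compact set $K'\subset O$ the weight $a$ is bounded away from zero, so (\ref{Eex}) gives
\[
\|E_k\|_{L^1(K')}\leq C\left(F_a(v_k)\,\cE(v_k)\right)^{1/2}\to0 .
\]
By (\ref{k1}) with $E'=0$, $h_k\to0$ in measure on compact subsets of $O$. Hence $\nabla v_k\to\nabla u$ in measure in $D$.

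Put $p_k=a|\nabla v_k|$ and $p=a|\nabla u|$, and note that $p=0$ a.e.\ outside $D$. By dominated convergence, $\int_\Omega(p-p_k)_+\to0$. Since $\int_\Omega p_k\to\int_\Omega p$, we get $p_k\to p$ in $L^1(\Omega)$. The function $a|\nabla v_k-\nabla u|$ equals $p_k$ a.e.\ outside $D$. In $D$ it tends to zero in measure and is dominated by the uniformly integrable sequence $p_k+p$. It therefore tends to zero in $L^1(\Omega)$.

If $(\tilde u,\tilde J)$ is a state with voltage $f$ and $|\tilde J|=a$, then $\tilde u$ minimizes $F_a$ by (\ref{excess}). Taking $v_k=\tilde u$ gives $\nabla\tilde u=\nabla u$ a.e.\ on $\{a>0\}$. The remaining assertions follow. \hfill$\Box$

\section{Measurable conductivities in the plane}
In this section we prove Theorem \ref{plane}. All constants depend only on $\Omega,f,\lambda,\Lambda$. The coordinates of Lemma \ref{korn} are no longer available. We replace them by the following lower bound on the Jacobian. Its local part follows the method of \cite{AN01}. We include the proof because we need an estimate which is global and uniform in $\sigma$.

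\begin{lemma}\label{area}
There are $c>0$ and $N\geq1$ such that, for every $\sigma\in\cS$ and every measurable $S\subset\Omega$,
\[
\mu(S):=\int_S\det\nabla u\geq c|S|^N .
\]
\end{lemma}
{\bf Proof:} If $\sigma_j\to\sigma$ a.e.\ in $\cS$, the potentials converge strongly in $H^1$. So we may assume that $\sigma$ is smooth in $\Omega$. By the Rad\'o--Kneser--Choquet theorem for the conductivity equation \cite{AN01,BMN}, $u$ is then a homeomorphism of $\overline\Omega$ onto the closed convex set bounded by $f(\partial\Omega)$, and $\det\nabla u>0$ in $\Omega$. In particular $\mu(S)=|u(S)|$.

Let $\psi$ be a stream function of $u_1$, that is, $\nabla\psi=\sigma(-\partial_2u_1,\partial_1u_1)$, and put $\Phi=(u_1,\psi)$. Each level set of $u_1$ is the preimage under $u$ of a segment. It is therefore an arc, and $\psi$ is strictly monotone along it. So $\Phi$ is injective, and it is quasiconformal with distortion at most $\max\{\Lambda,1/\lambda\}$.

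In the coordinates $(s,t)=\Phi(x)$, the function $g=u_2\circ\Phi^{-1}$ solves $g_{ss}+(\sigma^2g_t)_t=0$. The Jacobian of $u\circ\Phi^{-1}=(s,g)$ is $\omega=g_t>0$. Hence
\[
\omega_{ss}+(\sigma^2\omega)_{tt}=0,\qquad \mu(S)=\int_{\Phi(S)}\omega .
\]
We now use two known estimates, whose constants depend only on $\lambda$ and $\Lambda$.
\begin{itemize}
\item By local quasisymmetry and area distortion for quasiconformal maps \cite[Chapters 3 and 13]{AIM}, there is $\kappa>1$ with the following property. If $B$ is a disc with $\kappa B\subset\Omega$, there is a disc $B'\supset\Phi(B)$ with $8B'\subset\Phi(\Omega)$ and $|\Phi(S)|/|B'|\geq c(|S|/|B|)^{N_1}$ for all measurable $S\subset B$.
\item Nonnegative solutions of the adjoint of a uniformly elliptic equation in nondivergence form are locally $A_\infty$ weights \cite{FS}. Thus $\int_{S'}\omega\geq c(|S'|/|B'|)^{N_2}\int_{B'}\omega$ for all measurable $S'\subset B'$, provided $8B'\subset\Phi(\Omega)$.
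\end{itemize}
Call a disc $B$ \emph{small} if $\kappa B\subset\Omega$. Combining the two estimates, we obtain
\begin{equation}\label{Ainf}
\mu(S)\geq c\left(|S|/|B|\right)^{N_1N_2}\mu(B)\qquad\hbox{for }S\subset B,\ B\hbox{ small}.
\end{equation}

The De Giorgi estimate up to the boundary \cite[Theorem 8.29]{GT} bounds a H\"older norm of $u$ uniformly in $\sigma$. So $u$ maps a thin boundary layer into a thin neighborhood of $f(\partial\Omega)$. There is thus a fixed compact subset of $\Omega$ which carries at least half of $\mu(\Omega)$, and $\mu(\Omega)$ depends only on $f$. Covering this set by finitely many small discs, we find that one of them, $B_0$, has $\mu(B_0)\geq c$.

By (\ref{Ainf}), two small discs whose intersection fills a fixed fraction of each have comparable $\mu$-measures. Since $\Omega$ is Lipschitz, a small disc of radius $r$ can be joined to $B_0$ by a chain of at most $C(1+|\log r|)$ small discs which overlap in this way. Hence its $\mu$-measure is at least $cr^{N_3}$.

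Finally let $S\subset\Omega$. Half of $S$ lies at distance greater than $c|S|$ from $\partial\Omega$. Therefore some small disc $B$ of radius $c|S|/\kappa$ satisfies $|S\cap B|\geq c'|S||B|$. Applying (\ref{Ainf}) to $S\cap B$ proves the lemma. \hfill$\Box$\\

{\bf Proof of Theorem \ref{plane}:} Let $s\in\cS$, let $v\in H^1(\Omega;\R^2)$ have trace $f$, and put $R=\|s\nabla v-J\|_2$. We claim that
\begin{equation}\label{coer2}
\|s-\sigma\|_2\leq CR^{2\theta},\qquad \theta=\frac1{4N+4}.
\end{equation}
We may assume $R\leq1$. Put $h=\sigma/s-1$, which is bounded. Since $v-u\in H^1_0$, we have $\int_\Omega\det\nabla(v-u)=0$. Expanding the determinant by means of (\ref{dec2}), we get
\[
\int_\Omega h^2\det\nabla u\leq C\left(\|\nabla u\|_2R+R^2\right)\leq CR .
\]
By Lemma \ref{area}, $t^2|\{|h|>t\}|^N\leq CR$ for every $t>0$. Hence
\[
\|h\|_2^2\leq C\left(t^2+(R/t^2)^{1/N}\right).
\]
If $R>0$, the choice $t^2=R^{1/(N+1)}$ gives (\ref{coer2}). If $R=0$, we let $t\to0$.

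Now take $s=\tilde\sigma$ and $v=\tilde u$. The norms $\|a\|_2$ and $\|\tilde a\|_2$ are uniformly bounded, so Lemma \ref{mono} gives $R^2\leq C\|a-\tilde a\|_2$. The theorem follows. \hfill$\Box$

\section{The substitution algorithm converges from any initial guess}
In this section we prove Theorem \ref{algo}. The iteration is alternating minimization for a functional of the type used by Kohn and Vogelius \cite{KV}. The descent argument is standard for iterations of this kind \cite{Beck,DFTW}. The new ingredients are (\ref{coer1}) and (\ref{coer2}).\\

{\bf Proof of Theorem \ref{algo}:} For $M\in\R^{m\times n}$ put
\[
H_b(x,M)=\min_{\lambda\leq s\leq\Lambda}\frac12\left(s|M|^2+\frac{b(x)^2}{s}\right),\qquad G_b(v)=\int_DH_b(x,\nabla v).
\]
The minimum is attained at the truncation $s_b(M)$ of $b/|M|$, so $\sigma_{k+1}=s_b(\nabla u_k)$. The function $H_b$ is radial in $M$. Its gradient is $s_b(M)M$, which has length $\min\{\Lambda|M|,\max\{\lambda|M|,b\}\}$. It follows that $H_b$ is convex in $M$, and that
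\begin{equation}\label{noise}
|s_b(M)M-s_a(M)M|\leq|b-a| .
\end{equation}
If $v$ has trace $f$, then $G_a(u)=\int_Da|\nabla u|=\int_DJ:\nabla v$. Therefore
\begin{equation}\label{Q}
Q(v):=G_a(v)-G_a(u)=\int_D\frac{|s\nabla v-J|^2}{2s},\qquad s=s_a(\nabla v).
\end{equation}
Put
\[
w_k=u_k-u,\quad x_k=\|\nabla w_k\|_2,\quad e_k=G_b(u_k)-G_b(u),\quad R_k=\|\sigma_{k+1}\nabla u_k-J\|_2 .
\]
The energy estimate gives $x_k\leq C$. By (\ref{noise}) and (\ref{Q}),
\begin{equation}\label{eQ}
|e_k-Q(u_k)|\leq\delta x_k,\qquad R_k\leq(2\Lambda Q(u_k))^{1/2}+\delta .
\end{equation}

Let $0\leq t\leq1$. Since $u_{k+1}$ minimizes $\int_D\sigma_{k+1}|\nabla v|^2$,
\begin{align*}
G_b(u_{k+1})&\leq\frac12\int_D\left(\sigma_{k+1}|\nabla(u_k-tw_k)|^2+\frac{b^2}{\sigma_{k+1}}\right)\\
&\leq G_b(u_k)-t\int_D\sigma_{k+1}\nabla u_k:\nabla w_k+\frac\Lambda2t^2x_k^2 .
\end{align*}
By convexity of $H_b$, the last integral is at least $e_k$. Hence
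\begin{equation}\label{descent}
e_{k+1}\leq(1-t)e_k+\frac\Lambda2t^2x_k^2 .
\end{equation}
In particular $e_1\leq C$.

1. By (\ref{coer1}) and (\ref{Q}), $x_k^2\leq C_0Q(u_k)$. Thus $\delta x_k\leq\frac12Q(u_k)+\frac12C_0\delta^2$, and (\ref{eQ}) gives $Q(u_k)\leq2e_k+C_0\delta^2$. Take $t=1/(2+2\Lambda C_0)$ in (\ref{descent}). Then
\[
e_{k+1}\leq q^2e_k+C\delta^2,\qquad q^2:=1-t+\Lambda C_0t^2\in(0,1).
\]
It follows that $Q(u_k)\leq C(q^{2k}+\delta^2)$ and $R_k\leq C(q^k+\delta)$ for $k\geq1$. Now apply (\ref{coer1}) with $s=\sigma_{k+1}$ and $v=u_k$.

2. We may assume $\delta\leq1$. Taking $t=2/(k+2)$ in (\ref{descent}) and using $x_k\leq C$, we obtain $e_k\leq C/(k+2)$ for $k\geq1$ by induction. By (\ref{eQ}), $R_k^2\leq C(k^{-1}+\delta)$. Now apply (\ref{coer2}) with $s=\sigma_{k+1}$ and $v=u_k$.

In both cases the estimate for $\sigma_1$ is trivial, since $\cS$ is bounded in $L^2(D)$. \hfill$\Box$

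\section{Appendix: The rank of the current for random voltages}
Here we prove Theorem \ref{random}. The combination of Runge approximation with a dimension count is taken from \cite{AC}, and random boundary values were used for such constraints in \cite{Alb}.

Throughout, $\sigma$ is piecewise Lipschitz, and $u_g$ denotes the scalar potential with voltage $g\in C^2(\partial\Omega)$. Fix a component $D'$ of $D\setminus\Sigma$. Gradients on $\Sigma$ are taken from the side of $D'$. For each $\alpha<1$ the map $g\mapsto u_g$ is bounded from $C^2(\partial\Omega)$ to $C^{1,\alpha}(\overline{D'})$.

\begin{lemma}\label{runge}
Let $x_0\in\overline{D'}\setminus\partial U$. The vectors $\nabla u_g(x_0)$ span $\R^n$ if $x_0\notin\partial V$. They span the tangent space of $\partial V$ if $x_0\in\partial V$.
\end{lemma}
{\bf Proof:} If $x_0\in\partial\Omega$, the tangential gradient can be prescribed through $g$. If $g\geq0$ is nonzero and vanishes near $x_0$, Hopf's lemma shows that $\nabla u_g(x_0)$ is a nonzero normal vector. This settles that case.

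Let $x_0\in\Omega$. By a local solution we mean a weak solution in $B\cap D$, for a ball $B$ centered at $x_0$, with zero flux on $B\cap\partial V$. We first show that the gradients of local solutions at $x_0$ span the stated space. Dilate about $x_0$. In the limit the coefficient becomes constant on each side of a hyperplane, or on one side if $x_0\in\partial V$. Every vector in the stated space is the one-sided gradient of a piecewise linear solution $p$ of the limit problem. Solve the dilated problem in the unit ball with boundary values $p$. The solutions converge to $p$ by the energy estimate, and their one-sided gradients at the origin converge by the Schauder estimates. Hence a finite spanning family of local solutions exists in a sufficiently small ball $B$.

It remains to approximate a local solution $z$ by functions $u_g$ in $L^2(B'\cap D)$, where $B'$ is a smaller concentric ball. The Schauder estimates then give convergence of the gradients at $x_0$. We may assume that $\overline B\subset\Omega\setminus\overline U$ and that $D\setminus\overline{B'}$ is connected.

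Let $\phi\in L^2(B'\cap D)$ be orthogonal to every $u_g$. Let $y$ solve $-\nabla\cdot\sigma\nabla y=\phi$ with $y=0$ on $\partial\Omega$ and with the conditions of the forward problem on the inclusions. By Green's formula, $\partial_\nu y=0$ on $\partial\Omega$. Unique continuation from Cauchy data holds for Lipschitz coefficients. Applying it successively on the components of $D\setminus(\Sigma\cup\overline{B'})$, we get $y=0$ in $D\setminus\overline{B'}$. Thus $y$ is an admissible test function for $z$, and
\[
\int\phi z=\int\sigma\nabla y\cdot\nabla z=0 .
\]
The Hahn--Banach theorem completes the proof. \hfill$\Box$\\

{\bf Proof of Theorem \ref{random}:} The series (\ref{gauss}) converges in $C^2$ almost surely. So $\nabla u\in C^\alpha(\overline{D'})$ almost surely, for every $\alpha<1$. Let $K\subset\overline{D'}\setminus\partial(U\cup V)$ be compact. The rows of $\nabla u(x)$ are independent Gaussian vectors with covariance
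\[
\sum_l\nabla u_{g_l}(x)\otimes\nabla u_{g_l}(x).
\]
This matrix is continuous in $x$. It is positive definite on $K$ by Lemma \ref{runge}, because the $g_l$ span a dense subspace. Hence $\nabla u(x)$ has a probability density which is bounded uniformly for $x\in K$.

The matrices of rank at most one and norm at most $L$ form the image of the compact set $\{(c,\xi)\in\R^m\times\R^n:|c|=1,\ |\xi|\leq L\}$ under $(c,\xi)\mapsto c\otimes\xi$. This set has dimension $m+n-1=mn-d$. So the $\epsilon$-neighborhood of its image has Lebesgue measure $O(\epsilon^d)$.

Cover $K$ by $O(r^{-n})$ balls of radius $r$ with centers in $K$, and restrict to the event $\|\nabla u\|_{C^\alpha(\overline{D'})}\leq L$. If one of the balls meets $Z\cap K$, then $\nabla u$ at its center lies within $Lr^\alpha$ of that image. The expected number of such balls is therefore $O(r^{\alpha d-n})$. By Fatou's lemma, almost surely on this event, $\cH^s(Z\cap K)=0$ for each fixed $s\geq0$ with $s>n-\alpha d$. For $s=0$ this says that $Z\cap K$ is empty. Let $L\to\infty$ and $\alpha\to1$ along sequences, and cover $D\cup\partial\Omega$ by countably many sets $K$. This proves the first assertion.

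On $\partial V$ the normal derivative vanishes, so $\nabla u$ has the same rank as its tangential part. By Lemma \ref{runge} this part is a nondegenerate Gaussian $m\times(n-1)$ matrix. The same count applies, with $O(r^{1-n})$ balls and with $(m-1)(n-2)$ in place of $d$. It gives $Z\cap\partial V=\emptyset$ almost surely when $(m-1)(n-2)>n-1$. \hfill$\Box$

\begin{thebibliography}{99}
\small
\bibitem{Alb} G. S. Alberti, Non-zero constraints in elliptic PDE with random boundary values and applications to hybrid inverse problems, Inverse Problems 38 (2022).
\bibitem{AC} G. S. Alberti, Y. Capdeboscq, Combining the Runge approximation and the Whitney embedding theorem in hybrid imaging, Int. Math. Res. Not. (2022).
\bibitem{AN01} G. Alessandrini, V. Nesi, Univalent $\sigma$-harmonic mappings, Arch. Ration. Mech. Anal. 158 (2001).
\bibitem{AN15} G. Alessandrini, V. Nesi, Quantitative estimates on Jacobians for hybrid inverse problems, Bull. South Ural State Univ. Ser. Math. Model. Program. Comput. Softw. 8 (2015).
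\bibitem{ABMS} H. Ammari, E. Bretin, P. Millien, L. Seppecher, A direct linear inversion for discontinuous elastic parameters recovery from internal displacement information only, Numer. Math. 147 (2021).
\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin, Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane, Princeton Univ. Press, 2009.
\bibitem{Bal} G. Bal, Hybrid inverse problems and redundant systems of partial differential equations, Contemp. Math. 615 (2014).
\bibitem{BGM} G. Bal, C. Guo, F. Monard, Inverse anisotropic conductivity from internal current densities, Inverse Problems 30 (2014).
\bibitem{BMN} P. Bauman, A. Marini, V. Nesi, Univalent solutions of an elliptic system of partial differential equations arising in homogenization, Indiana Univ. Math. J. 50 (2001).
\bibitem{Beck} A. Beck, On the convergence of alternating minimization for convex programming with applications to iteratively reweighted least squares and decomposition schemes, SIAM J. Optim. 25 (2015).
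\bibitem{DPR} G. De Philippis, F. Rindler, On the structure of $\mathcal A$-free measures and applications, Ann. of Math. 184 (2016).
\bibitem{DFTW} L. Diening, M. Fornasier, R. Tomasi, M. Wank, A relaxed Ka\v{c}anov iteration for the $p$-Poisson problem, Numer. Math. 145 (2020).
\bibitem{FS} E. B. Fabes, D. W. Stroock, The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations, Duke Math. J. 51 (1984).
\bibitem{GM} M. Giaquinta, L. Martinazzi, An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs, 2nd ed., Edizioni della Normale, 2012.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 2001.
\bibitem{HMNJ} K. F. Hasanov, A. W. Ma, A. I. Nachman, M. L. G. Joy, Current density impedance imaging, IEEE Trans. Med. Imaging 27 (2008).
\bibitem{JMN} R. L. Jerrard, A. Moradifam, A. Nachman, Existence and uniqueness of minimizers of general least gradient problems, J. Reine Angew. Math. 734 (2018).
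\bibitem{Joy} M. Joy, G. Scott, M. Henkelman, In vivo detection of applied electric currents by magnetic resonance imaging, Magn. Reson. Imaging 7 (1989).
\bibitem{KKSY} S. Kim, O. Kwon, J. K. Seo, J.-R. Yoon, On a nonlinear partial differential equation arising in magnetic resonance electrical impedance tomography, SIAM J. Math. Anal. 34 (2002).
\bibitem{KKSW} Y. J. Kim, O. Kwon, J. K. Seo, E. J. Woo, Uniqueness and convergence of conductivity image reconstruction in magnetic resonance electrical impedance tomography, Inverse Problems 19 (2003).
\bibitem{KV} R. V. Kohn, M. Vogelius, Relaxation of a variational method for impedance computed tomography, Comm. Pure Appl. Math. 40 (1987).
\bibitem{KS} P. Kuchment, D. Steinhauer, Stabilizing inverse problems by internal data, Inverse Problems 28 (2012).
\bibitem{KWYS} O. Kwon, E. J. Woo, J.-R. Yoon, J. K. Seo, Magnetic resonance electrical impedance tomography (MREIT): simulation study of $J$-substitution algorithm, IEEE Trans. Biomed. Eng. 49 (2002).
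\bibitem{Lee} J.-Y. Lee, A reconstruction formula and uniqueness of conductivity in MREIT using two internal current distributions, Inverse Problems 20 (2004).
\bibitem{LM} R. Lopez, A. Moradifam, Stability of current density impedance imaging, SIAM J. Math. Anal. 52 (2020).
\bibitem{MB} F. Monard, G. Bal, Inverse diffusion problems with redundant internal information, Inverse Probl. Imaging 6 (2012).
\bibitem{MS} C. Montalto, P. Stefanov, Stability of coupled-physics inverse problems with one internal measurement, Inverse Problems 29 (2013).
\bibitem{MT} C. Montalto, A. Tamasan, Stability in conductivity imaging from partial measurements of one interior current, Inverse Probl. Imaging 11 (2017).
\bibitem{MNT12} A. Moradifam, A. Nachman, A. Tamasan, Conductivity imaging from one interior measurement in the presence of perfectly conducting and insulating inclusions, arXiv:1112.2002.
\bibitem{MNT18} A. Moradifam, A. Nachman, A. Tamasan, Uniqueness of minimizers of weighted least gradient problems arising in conductivity imaging, arXiv:1404.5992.
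\bibitem{MNTim} A. Moradifam, A. Nachman, A. Timonov, A convergent algorithm for the hybrid problem of reconstructing conductivity from minimal interior data, Inverse Problems 28 (2012).
\bibitem{MO} A. Moradifam, G. Orozco-Fernandez, Quantitative stability of generalized $p$-area minimizing surfaces, arXiv:2605.24317.
\bibitem{NTT09} A. Nachman, A. Tamasan, A. Timonov, Recovering the conductivity from a single measurement of interior data, Inverse Problems 25 (2009).
\bibitem{Orn} D. Ornstein, A non-inequality for differential operators in the $L_1$ norm, Arch. Ration. Mech. Anal. 11 (1962).
\bibitem{XB} J. Xiong, J. Bao, Sharp regularity for elliptic systems associated with transmission problems, Potential Anal. 39 (2013).
\end{thebibliography}

\end{document}
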